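# Orbit-preserving conjugations of spherical complex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akhiezer proved that a Stein manifold with an action of a connected compact Lie group is spherical if and only if it has an orbit-preserving antiholomorphic involution. We remove the Stein and smoothness hypotheses. On any irreducible complex space, a single orbit-preserving antiholomorphic germ forces sphericity. Conversely, for normal spaces whose generic isotropy algebra is algebraic, we determine exactly when a Weyl-equivariant orbit-preserving involution exists. When one exists, it can be chosen with a fixed point on every orbit.

## 1. Results

Let $K$ be a connected compact Lie group and $G=K^{\mathbb C}$. Let $\theta$ be a Weyl involution of $K$, inverting a maximal torus $T_c$, and let $\sigma$ be its antiholomorphic extension to $G$. Write $T=T_cT_+$ with $T_+=\exp(i\mathfrak t_c)$, and fix a Borel subgroup $B=TU$. Then $G^\sigma$ is split and $\sigma(B)=B$.

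A *$K$-space* is an irreducible reduced complex space $X$ with a continuous action of $K$ by holomorphic automorphisms. The Lie algebra $\mathfrak g$ acts by vector fields, so $G$ acts locally. Let $\mathfrak g_x$ be the subalgebra vanishing at $x$. We call $X$ *spherical* if $\mathfrak b\cdot x=T_xX$ at some smooth point.

A *Weyl conjugation* of $X$ is an antiholomorphic involution $\mu$ such that
$$\mu(kx)=\theta(k)\mu(x),\qquad \mu(x)\in Kx\qquad(k\in K,\ x\in X).$$

**Previous results.**

- Faraut and Thomas [FT] showed that an orbit-preserving antiholomorphic involution makes $\mathcal O(X)$ multiplicity free. For normal Stein spaces this is equivalent to sphericity [AH]. It says nothing when $X$ has few functions.
- Akhiezer [A], using [AP], constructed a Weyl conjugation on every spherical Stein manifold.
- Borovoi and Gagliardi [BG], extending Akhiezer and Cupit-Foutou [ACF], settled the existence of equivariant real structures on spherical algebraic varieties. Together with [AH] and [AP], this also covers normal Stein spaces.
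- Tanaka [Ta] proved that $K$ acts strongly visibly, in Kobayashi's sense [Ko], on smooth spherical algebraic varieties. This notion asks for an orbit-preserving antiholomorphic map fixing a slice, on some invariant open set.

All these existence results concern algebraic varieties or domains in them. In the two theorems below, $X$ need not be Stein, Kähler, or even locally algebraic along an orbit.

**Theorem A.** *Let $X$ be any $K$-space. Suppose that some nonempty open set $W\subset X$ admits an antiholomorphic open embedding $\nu:W\to X$ with $\nu(x)\in Kx$ for all $x\in W$. Then $X$ is spherical.*

No equivariance is assumed. In particular, every strongly visible action of $K$ on a connected complex manifold is spherical.

If $X$ is spherical and all $\mathfrak g_x$ are algebraic, §5 constructs a flat principal bundle over the space of principal orbits. Its group is the compact abelian group $A=N_K(\mathfrak g_x)/K_x$, for generic $x$. Its holonomy is a homomorphism
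$$\rho_X:\pi_1(X_{\rm reg}/K)\to A.$$

**Theorem B.** *Let $X$ be a normal $K$-space such that $\mathfrak g_x$ is algebraic for all $x$ in some nonempty open set. Then $X$ has a Weyl conjugation if and only if*

1. *$X$ is spherical;*
2. *$\mathfrak g_x$ is algebraic for every $x\in X$;*
3. *$\rho_X^2=1$.*

*In that case there is a Weyl conjugation $\mu$ with $X=K\cdot X^\mu$.*

**Corollary C.** *Let the $K$-space $X$ be one of the following:*

* *(a) a normal space with all $\mathfrak g_x$ algebraic and $2H_1(X_{\rm reg}/K,\mathbb Z)=0$, for instance a simply connected manifold with all $\mathfrak g_x$ algebraic;*
* *(b) an invariant domain in a normal algebraic $G$-variety;*
* *(c) a normal holomorphically separable space, or a Stein space with arbitrary singularities.*

*Then the following are equivalent: $X$ is spherical; $X$ has an orbit-preserving antiholomorphic involution; $X$ has a Weyl conjugation with a fixed point on every orbit.*

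Case (c) contains Theorems 1.1 and 1.2 of [A]. Case (a) applies to a tube around any orbit in a manifold with algebraic isotropy algebras. The examples in §7 show that the implication from sphericity to an involution fails without further hypotheses. We give no existence criterion when the generic isotropy algebra is non-algebraic.

## 2. Tools

### 2.1. Spherical subgroups

Let $H\subset G$ be a spherical algebraic subgroup and $N=N_G(H)$. *Colours* are the $B$-stable prime divisors of $G/H$. We use four known facts.

**(S1)** The group $N/H$ is diagonalizable [BP]. Eigenspaces of $H$ in irreducible $G$-modules have dimension at most one [VK].

**(S2)** $H$ is conjugate to a $\sigma$-stable subgroup [BG]. If $\sigma(H)=aHa^{-1}$, then $u\mapsto\sigma(aua^{-1})$ inverts the maximal compact subgroup of $N/H$ [A, Theorem 4.3].

**(S3)** ([Ti, §29], [B2, §2.1].) $G/H$ has a smooth projective toroidal embedding $Y$, and its orbit closures are smooth. The complement $Y_0$ of the closures of the colours meets each $G$-orbit in its open $B$-orbit. The map $y\mapsto\mathfrak g_y$ on $G/H$ extends to an equivariant morphism $Y\to\mathrm{Gr}(\mathfrak g)$, $y\mapsto\mathfrak v_y$. Each $\mathfrak v_y$ is an algebraic subalgebra containing $[\mathfrak g_y,\mathfrak g_y]$, and $\mathfrak b+\mathfrak v_y=\mathfrak g$ for $y\in Y_0$. In particular, every limit of conjugates of $\mathfrak h$ is algebraic and spherical.

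**(S4)** ([Lu], [Ti, §30.10], [Lo, Theorem 2].) Suppose $BH$ is open. Let $\alpha$ be a simple root with minimal parabolic subgroup $P_\alpha$, and suppose that $\mathfrak h\cap\mathfrak p_\alpha$ has exactly two common zeros on $P_\alpha/B\cong\mathbb P^1$. They determine colours $D_1,D_2$, possibly equal. The weight lattice of $G/N$ has a basis $\Pi_N$, independent of $\alpha$, which contains $2\alpha$ if $\mathrm{ord}_{D_1}$ and $\mathrm{ord}_{D_2}$ agree on all rational $B$-eigenfunctions, and contains $\alpha$ otherwise.

If $\sigma(H)=H$, then $\sigma$ acts on $G/H$. For a rational $B$-eigenfunction $f$, the function $\overline{f\circ\sigma}$ has the same weight, so
$$\overline{f\circ\sigma}\in\mathbb Cf.\tag{1}$$
Hence $\sigma$ fixes all invariant valuations. By Luna–Vust theory it extends to every toroidal embedding.

### 2.2. Moment maps

Dimensions are real unless indicated. For a connected $K$-manifold $\Omega$ with principal isotropy group $K_*$, put
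$$\delta(\Omega)=\dim\Omega/K-\operatorname{rk}K+\operatorname{rk}K_*.$$
This number is determined by the action of $\mathfrak k$ on any nonempty open subset.

Choose the chamber $\mathfrak t^*_+$ so that $B$ fixes the point $-\lambda$ of the Kähler coadjoint orbit $K(-\lambda)$, for $\lambda\in\mathfrak t^*_+$. For an open face $\tau$ and $\lambda\in K\tau$,
$$T_\lambda(K\tau)=\operatorname{Ann}[\mathfrak k_\lambda,\mathfrak k_\lambda].\tag{2}$$

Let $\Omega$ be Hamiltonian with moment map $\Phi$, inducing $\Psi:\Omega/K\to\mathfrak t_+^*$. There is an open face $\tau$ such that $K\Phi^{-1}(\tau)$ is open and dense [LMTW]. Let $L\subset K$ be its centralizer and $L'=[L,L]$. Since $\operatorname{im}d\Phi_y=\operatorname{Ann}\mathfrak k_y$, formula (2) gives
$$L'\subset K_y\subset L\qquad(\Phi(y)\in\tau).$$
The image of $\Psi$ therefore has dimension $\operatorname{rk}K-\operatorname{rk}K_*$. So $\delta(\Omega)=0$ means that $\Omega$ is multiplicity free in the sense of [Kn, §2].

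**Lemma 1.** *Let $\Omega$ be Hamiltonian with $\delta(\Omega)=0$.*

*(a) $\Omega/K$ is a topological manifold with boundary. Its interior consists of the principal orbits, and every orbit of maximal dimension is principal.*

*(b) If $\Omega$ is compact, $\Psi$ is a homeomorphism onto a convex polytope $\Delta$, whose relative interior $\Delta^\circ$ lies in $\tau$. All points of $\Phi^{-1}(\Delta^\circ)$ have the same stabilizer. The complement of $K\Phi^{-1}(\Delta^\circ)$ has codimension at least two.*

*Proof.* Part (b) is in [Kn, §2]. So are the facts that $\Psi$ locally identifies $\Omega/K$ with an open part of a convex polyhedral cone, and that orbits over the interior are principal. Conversely, principal orbits are interior by invariance of domain.

If $Ky$ has maximal dimension, then $K_y^\circ$ acts trivially on its slice $V$. The finite cover $K/K_y^\circ\times V$ of a tube is again multiplicity free, so $\Psi$ is injective on $V$ near $0$. Hence $K_y$ acts trivially on $V$. ∎

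**Lemma 2.** *Let $Y$ be a connected Kähler Hamiltonian $K$-manifold on which $G$ acts holomorphically. If $\Phi(y)\in\tau$, then $B_y\subset K_y^{\mathbb C}$. If moreover $Ky$ is principal, then $\operatorname{codim}By=\delta(Y)$.*

*Proof.* Let $\lambda=\Phi(y)$, and let $P=BL^{\mathbb C}$ be the stabilizer of $-\lambda$. The point $(y,-\lambda)$ is a zero of the moment map of $Y\times K(-\lambda)$. The $G$-stabilizer of such a zero is the complexification of its $K$-stabilizer [Sj, §1]. Thus $P_y=K_y^{\mathbb C}$. As $L'$ fixes $y$, we have $By=Py$, and
$$\dim By=\dim K/L+2\dim L/K_y=\dim Ky+\operatorname{rk}K-\operatorname{rk}K_y.\qquad∎$$

Every algebraic homogeneous space $G/Q$ embeds equivariantly in a projective space. Consequently
$$\delta(G/Q)\ge0,\quad\text{with equality exactly when }Q\text{ is spherical}.\tag{3}$$
Here the equality for spherical $Q$ is the theorem that smooth projective spherical varieties are multiplicity free [B1, HW].

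## 3. Proof of Theorem A

Shrink $W$ so that it consists of smooth points with principal orbits. We will shrink it further and move the base point $x\in W$ as needed.

**Step 1: $\mathfrak g$ is generically transitive.** Otherwise the Frobenius theorem gives, on a smaller $W$, a nonconstant holomorphic function $f$ killed by $\mathfrak g$. Since the orbits are principal, we may assume that $f$ extends to an invariant holomorphic function on $KW$. Then $f=f\circ\nu$ is also antiholomorphic, a contradiction.

**Step 2: comparison with an algebraic homogeneous space.** Near $x$, the space $X$ is now the local quotient of $G$ by $\mathfrak h=\mathfrak g_x$. Let $\bar{\mathfrak h}$ be the algebraic hull of $\mathfrak h$, with connected group $\bar H$. By Chevalley's theorem $[\bar{\mathfrak h},\bar{\mathfrak h}]=[\mathfrak h,\mathfrak h]$, so $E=\bar{\mathfrak h}/\mathfrak h$ is an abelian Lie algebra.

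There is a locally equivariant submersion $\pi:W\to Y=G/\bar H$. The algebra $E$ acts on the right by holomorphic vector fields which trivialize $\ker d\pi$. We may assume that $\pi(W)$ consists of principal points lying over the face $\tau$ of $Y$.

Put $y=\pi(x)$ and let $\mathfrak c\subset E$ be the image of $\mathfrak k_y$. It consists of the fields in $E$ that are tangent to $Kx$ at $x$.

This subspace does not change when $x$ moves to a nearby point $gx$. Indeed, $K_{gy}=kK_yk^{-1}$ with $k$ near $1$. The homomorphism $l\mapsto g^{-1}klk^{-1}g$ from $K_y^\circ$ to $\bar H$ is close to the inclusion. Since $K_y^\circ$ is compact, the two agree in the abelian Lie group $\bar H/[\bar H,\bar H]$.

The kernel of $\mathfrak k_y\to\mathfrak c$ is $\mathfrak k_x$. So the dimensions and the ranks of $\mathfrak k_y$ and $\mathfrak k_x$ both differ by $\dim\mathfrak c$. This gives
$$\delta(X)=\delta(Y)+\dim E-2\dim\mathfrak c=\delta(Y)+\dim\frac{E}{\mathfrak c+i\mathfrak c}-\dim(\mathfrak c\cap i\mathfrak c).\tag{4}$$

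**Step 3: $\delta(X)\le-\dim(\mathfrak c\cap i\mathfrak c)$.** We apply the Poisson version of Gelfand's trick to a form which may be degenerate and indefinite.

Choose $x\in W$ and a smooth invariant real function $\varphi$ that maximize the rank of $\omega=dd^c\varphi$ at $x$. Shrink $W$ so that this rank is constant. Then $\ker\omega$ is tangent to the orbits. Otherwise there would be an invariant $f$ with $f(x)=0$ and $df\ne0$ on $\ker\omega_x$, and replacing $\varphi$ by $\varphi+f^2$ would raise the rank.

Thus for each invariant $f$ there is a vector field $v_f$ with $\iota_{v_f}\omega=df$. The bracket $\{f,f'\}=\omega(v_f,v_{f'})$ is a well-defined invariant function, so $\nu$ preserves it. But $\nu^*\omega=-\omega$, so $\nu$ also changes its sign. Hence all brackets vanish, and
$$(\mathfrak k\cdot x)^\omega\subset\mathfrak k\cdot x,\qquad \dim(\mathfrak k\cdot x)^\omega=\dim X/K+\dim\ker\omega_x.$$

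The invariant primitive $d^c\varphi$ gives an equivariant moment map $\Phi$ for $\omega$. After shrinking $W$, we may assume that $\Phi(W)\subset K\tau'$ for a single open face $\tau'$. Put $\lambda=\Phi(x)$. Since $(\mathfrak k\cdot x)^\omega=\ker d\Phi_x$ lies in $\mathfrak k\cdot x$, it equals $\mathfrak k_\lambda\cdot x$. Let
$$\mathfrak j=\{\xi\in\mathfrak k:\xi\cdot x\in\ker\omega_x\}=\operatorname{Ann}(\operatorname{im}d\Phi_x).$$
By (2), $[\mathfrak k_\lambda,\mathfrak k_\lambda]\subset\mathfrak j\subset\mathfrak k_\lambda$. Therefore
$$\dim X/K=\dim\mathfrak k_\lambda/\mathfrak j=\operatorname{rk}\mathfrak k-\operatorname{rk}\mathfrak j,\qquad\text{so}\qquad\delta(X)=\operatorname{rk}\mathfrak k_x-\operatorname{rk}\mathfrak j.$$

Let $\zeta\in\mathfrak c\cap i\mathfrak c$. By Step 2, the real and imaginary parts of the holomorphic field $\zeta$ are tangent to all nearby orbits. So $\zeta\varphi=0$, and $\iota_\zeta\partial\bar\partial\varphi=\bar\partial(\zeta\varphi)=0$. Hence $\mathfrak j$ contains the preimage of $\mathfrak c\cap i\mathfrak c$ in $\mathfrak k_y$. This preimage has rank $\operatorname{rk}\mathfrak k_x+\dim(\mathfrak c\cap i\mathfrak c)$, which proves the inequality.

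**Step 4.** By (3), (4) and Step 3, we have $\delta(Y)=0$ and $E=\mathfrak c+i\mathfrak c$. Translate by $K$ so that the moment map of $Y$ sends $y$ into $\tau$. Then $By$ is open by Lemma 2. Also $\mathfrak b$ contains the Cartan subalgebra $\mathfrak t_c\cap\mathfrak k_y$ of $\mathfrak k_y$, which maps onto $\mathfrak c$. So $\mathfrak b\cdot x$ contains $\ker d\pi$ and maps onto $T_yY$. Thus $\mathfrak b\cdot x=T_xX$. ∎

## 4. A real slice with good limits

An arbitrary real structure on the generic part of $X$ need not extend. This section selects one that will.

Each irreducible $G$-module has a $\sigma$-equivariant antilinear involution $v\mapsto\bar v$, unique up to a scalar of modulus one. Say that a subalgebra $\mathfrak v\subset\mathfrak g$ *has real eigenlines* if every $\mathfrak v$-stable line in every irreducible module is stable under this involution. The property is invariant under $G^\sigma$.

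Suppose $\mathfrak v$ has real eigenlines and preserves a line in an arbitrary finite-dimensional $G$-module. Rescaling the involutions of the irreducible summands makes that line real. By Chevalley's theorem, every algebraic subalgebra is the stabilizer of a line. Therefore:

$$\text{if }\mathfrak v\text{ has real eigenlines, every algebraic subalgebra containing }\mathfrak v\text{ is }\sigma\text{-stable.}\tag{5}$$

When $\mathfrak b+\mathfrak v=\mathfrak g$, let $F_\alpha(\mathfrak v)\subset P_\alpha/B$ be the set of common zeros of $\mathfrak v\cap\mathfrak p_\alpha$. It omits the base point, so it has at most two elements. Call $\mathfrak v$ *split* if it is algebraic and $\sigma$-stable, $\mathfrak b+\mathfrak v=\mathfrak g$, and $\sigma$ fixes $F_\alpha(\mathfrak v)$ pointwise for every simple root $\alpha$.

**Lemma 3.** *A split subalgebra has real eigenlines.*

*Proof.* Let $H$ be its connected group, and let $D\subset G/B$ be an $H$-stable prime divisor. For some $\alpha$, $D$ is not a pullback from $G/P_\alpha$, and so maps onto $G/P_\alpha$. The $H$-orbit of the base point of $G/P_\alpha$ is open. Hence $D$ is the closure of $H\cdot(D\cap P_\alpha/B)$. The set $D\cap P_\alpha/B$ omits the base point, so it is finite and lies in $F_\alpha(\mathfrak h)$. Thus $\sigma(D)=D$.

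Let $v$ be an $H$-eigenvector in an irreducible module, and let $\eta$ be a real highest weight vector of the dual. The functions $g\mapsto\langle g\eta,v\rangle$ and $g\mapsto\langle g\eta,\bar v\rangle$ are sections of the same line bundle on $G/B$. The first has an $H$-stable divisor, and $\sigma$ carries it to the divisor of the second. So the divisors coincide, and $\bar v\in\mathbb Cv$. ∎

**Lemma 4.** *Every algebraic spherical subalgebra $\mathfrak h$ is conjugate to a split one.*

*Proof.* By (S2) and the Zariski density of $G^\sigma$, assume that $\sigma(\mathfrak h)=\mathfrak h$ and $\mathfrak b+\mathfrak h=\mathfrak g$. Only the roots $\alpha$ for which $F_\alpha(\mathfrak h)$ has two points $z_1,z_2$ need attention.

Use a real affine coordinate on the complement of the base point of $P_\alpha/B$, and put $d_\alpha(\mathfrak h)=(z_1-z_2)^2\in\mathbb R$. The two points are real exactly when $d_\alpha>0$. Moreover
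$$d_\alpha(b\cdot\mathfrak h)=\alpha(b)^2d_\alpha(\mathfrak h)\qquad(b\in B).\tag{6}$$

If $d_\alpha(\mathfrak h)<0$, then $\sigma$ exchanges $z_1$ and $z_2$, so $\sigma(D_1)=D_2$. By (1) and (S4), $2\alpha\in\Pi_N$. Choose $t\in T$ on which these elements $2\alpha$ take the value $-1$ and all other elements of $\Pi_N$ take the value $1$. By (6), every $d_\alpha$ is positive on $Ut\cdot\mathfrak h$.

The $U$-orbits in $B\cdot\mathfrak h\subset G/N$ are separated by the eigenfunctions with weights in $\Pi_N$. These weights are real on $t$, so $Ut\cdot\mathfrak h$ is $\sigma$-stable. A homogeneous space of a unipotent group over $\mathbb R$ has a real point. Any real point of this orbit is split. ∎

**Proposition 5.** *Let $Z\subset\mathrm{Gr}(\mathfrak g)$ be the conjugacy class of an algebraic spherical subalgebra. There are a Levi subgroup $L\supset T_c$ of $K$, a closed subgroup $M$ with $L'\subset M\subset L$, and a connected submanifold $S\subset Z^\sigma$ such that:*

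*(a) $K/M\times S\to Z$ is a diffeomorphism onto the union of the $K$-orbits of maximal dimension, whose complement has codimension at least two;*

*(b) the normalizer of each $\mathfrak w\in S$ is $\mathfrak n(\mathfrak w)=\mathfrak w+\mathfrak m^{\mathbb C}$;*

*(c) every subalgebra in the closure of $S$ in $\mathrm{Gr}(\mathfrak g)$ has real eigenlines.*

*Proof.* Choose a split $\mathfrak h\in Z$ and a smooth projective toroidal embedding $Y$ of $Z\cong G/N$. Then $\sigma$ acts on $Y$. Take an invariant Kähler form $\omega$ from an equivariant projective embedding, and replace it by $\omega-\sigma^*\omega$. The moment map then satisfies $\Phi\circ\sigma=-\theta\circ\Phi$. So $\sigma$ preserves $\Phi^{-1}(\lambda)$ for every $\lambda\in\mathfrak t^*_+$.

Let $\Delta$ and $L$ be as in §2.2, and let $M$ be the stabilizer in Lemma 1(b). For $\lambda\in\Delta^\circ$, the fibre $\Phi^{-1}(\lambda)$ is a single $T_c$-orbit. By Lemma 2 it lies in the open orbit $B\cdot\mathfrak h$. Define
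$$S=\Phi^{-1}(\Delta^\circ)\cap UT_+\cdot\mathfrak h .$$

Each of these fibres meets $S$, since $B=T_cUT_+$. It does so only once. Indeed, suppose $y,ty\in S$ with $t\in T_c$. Then $ut^{-1}a\in B_y\subset M^{\mathbb C}$ for some $u\in U$ and $a\in T_+$. Here $u\in U\cap L^{\mathbb C}\subset M^{\mathbb C}$, so polar decomposition gives $t\in M$.

The set $S$ is a fibre of the $T_c$-equivariant map from $\Phi^{-1}(\Delta^\circ)$ to the torus $UT_+\backslash B\cdot\mathfrak h$. Hence it is a smooth section over $\Delta^\circ$. It is $\sigma$-stable, so $\sigma$ fixes it pointwise. By (6), all its points are split subalgebras.

Part (a) now follows from Lemma 1. For $\mathfrak w\in S$ we have $\mathfrak g=\mathfrak b+\mathfrak w$, so $\mathfrak n(\mathfrak w)=\mathfrak w+(\mathfrak b\cap\mathfrak n(\mathfrak w))$. Lemma 2 gives (b).

For (c), let $\bar S$ be the closure of $S$ in $Y$, and let $\mathfrak v_y$ be as in (S3).

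*Claim: $\mathfrak v_y$ has real eigenlines for every $y\in\bar S$.*

The fibre of $\Phi:\bar S\to\Delta$ over $\lambda$ is the decreasing intersection of the closures of the sets $S\cap\{|\Phi-\lambda|<\varepsilon\}$. These sets are connected because $\Delta^\circ$ is convex. So this closed surjection has connected fibres, and preimages of connected sets are connected.

Let $O$ be a $G$-orbit in $Y$. Since $\Psi$ is injective, $\bar S\cap O$ is the preimage of $\Psi(O/K)$. It is therefore a connected subset of $O^\sigma$, and lies in one $G^\sigma$-orbit. So it suffices to treat one point $y\in\bar S\cap O$. Choose $y\in\bar S$ over the relative interior of the polytope of $\bar O$. Lemmas 1 and 2 for $\bar O$ show that $By$ is open in $\bar O$. Thus $y\in O\cap Y_0$ and $\mathfrak b+\mathfrak v_y=\mathfrak g$.

We show that the $\sigma$-stable algebra $\mathfrak v_y$ is split. Let $\mathfrak w_n\in S$ tend to $y$. Then $\mathfrak n(\mathfrak w_n)\to\mathfrak v_y$. By transversality, the intersections with $\mathfrak p_\alpha$ converge as well.

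- Suppose $F_\alpha(\mathfrak h)\neq\emptyset$. The algebra $\mathfrak n(\mathfrak w_n)\cap\mathfrak p_\alpha$ normalizes $\mathfrak w_n\cap\mathfrak p_\alpha$, so it vanishes on the finite real set $F_\alpha(\mathfrak w_n)$. In the limit, $F_\alpha(\mathfrak v_y)$ contains a real point. It is $\sigma$-stable with at most two elements, so all its points are real.
- Suppose $F_\alpha(\mathfrak h)=\emptyset$. Then $H\cap P_\alpha$ is transitive on $P_\alpha/B$, so $P_\alpha$ preserves $B\cdot\mathfrak h$. Hence it preserves $Y_0$ and $Y_0\cap O=By$. It follows that $\mathfrak g_y\cap\mathfrak p_\alpha$ acts on $P_\alpha/B$ through all of $\mathfrak{sl}_2$. So does its derived algebra, which lies in $\mathfrak v_y$. Thus $F_\alpha(\mathfrak v_y)=\emptyset$.

Lemma 3 now proves the claim.

Finally, let $\mathfrak w_n\in S$ tend to $\mathfrak w$ in $\mathrm{Gr}(\mathfrak g)$. We may assume that they also tend to some $y\in Y$. Then $\mathfrak w$ is an ideal of $\mathfrak v_y$, so $\mathfrak v_y$ preserves its eigenspaces. By (S3) for $G/H$, the algebra $\mathfrak w$ is algebraic and spherical. By (S1), its nonzero eigenspaces in irreducible modules are lines. They are real by the claim. ∎

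## 5. The holonomy

For spherical $X$, let $X^\circ$ be the set of smooth points where $\mathfrak g\cdot x=T_xX$. Its complement is a proper analytic subset. So $X^\circ$ is connected, and its isotropy algebras lie in one conjugacy class $Z$.

In this section all $\mathfrak g_x$ are assumed algebraic. The map $p:X^\circ\to Z$, $x\mapsto\mathfrak g_x$, is an equivariant submersion. Fix $S$, $M$, $L$ as in Proposition 5, and put
$$\Sigma=p^{-1}(S),\qquad X_1=K\Sigma\cong K\times_M\Sigma .$$
The set $X^\circ\setminus X_1$ has codimension at least two, so $X_1$ is connected and dense.

Let $s\in\Sigma$, let $\mathfrak h=\mathfrak g_s$ with connected group $H$, and let $N=N_G(H)$. We have $M\subset N$, and $N/H$ is abelian, so $L'$ fixes $s$. Since $L=L'T_c$,
$$\theta(l)\in l^{-1}L'\qquad(l\in M).\tag{7}$$
We also have
$$l(gs)=g(ls)\qquad\text{for }l\in M\text{ and }g\in G\text{ near }1\text{ with }gs\in\Sigma.\tag{8}$$
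To see this, note that $g^{-1}Mg\subset N$. The homomorphisms $l\mapsto g^{-1}lg$ and $l\mapsto l$ from the compact group $M$ to the abelian group $N/H$ are close, hence equal. So $g^{-1}lgl^{-1}$ is a small element of $H$. It therefore fixes $ls$, which gives (8).

By (8), the stabilizer $K_s\subset M$ is locally constant on $\Sigma$. It is normal in $M$, and $\Sigma/M$ is connected, so it is constant. Thus the compact abelian group $A=M/K_s$ acts freely on $\Sigma$, and $\Sigma\to X_1/K$ is a principal $A$-bundle.

Let $\mathfrak a$ be the image of $\mathfrak m$ in $\mathfrak n/\mathfrak h=\ker dp_s$. By (S1) and Proposition 5(b), $\mathfrak n/\mathfrak h=\mathfrak a\oplus i\mathfrak a$. By (7), its $\sigma$-fixed part is $i\mathfrak a$. The local $G^\sigma$-orbit of $s$ maps submersively to $Z^\sigma$, with vertical space $i\mathfrak a$. Its intersection $\Sigma_s$ with $\Sigma$ is therefore a germ of submanifold satisfying
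$$T_s\Sigma=T_s\Sigma_s\oplus\mathfrak a.$$
These germs form a foliation, and (8) shows that $A$ preserves it. It is a flat connection on $\Sigma\to X_1/K$.

**We define $\rho_X$ to be the holonomy of this connection.** Theorem B holds for every choice of $S$. The next lemma identifies $\pi_1(X_1/K)$ with $\pi_1(X_{\rm reg}/K)$.

**Lemma 6.** *$X_{\rm reg}/K$ is a topological manifold with boundary, and its interior is $X_1/K$.*

*Proof.* By (3), $\delta(X_{\rm reg})=\delta(G/H)=0$. Let $x\in X_{\rm reg}$, and let $Q$ be the connected algebraic group with Lie algebra $\mathfrak g_x$. We put a Hamiltonian symplectic structure on a neighbourhood of $Kx$.

Choose a $K_x$-stable real complement to $\mathfrak k+\mathfrak g_x$ in $\mathfrak g$, and a small invariant ball $D$ in it. The map $[k,\xi]\mapsto k\exp(\xi)x$ embeds $\Omega=K\times_{K_x}D$ in $X$ as a complex submanifold, open in the $\mathfrak g$-orbit of $x$. The same formula gives an equivariant local diffeomorphism from $\Omega$ to the algebraic homogeneous space $G/QK_x$. So $\Omega$ has a Hamiltonian symplectic form.

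The normal bundle of $\Omega$ is complex. Choose an invariant Hermitian metric and connection on it. Adding $d\operatorname{Im}\langle v,\nabla v\rangle$ to the pulled-back form gives a Hamiltonian form which is symplectic near the zero section. Transport it to $X$ by an equivariant tubular neighbourhood.

By Lemma 1(a), it remains to show that $X_1$ is the union of the principal orbits. It is open and has a single orbit type, so its orbits are principal.

Conversely, let $Kx$ be principal. Then $\delta(G/Q)=\delta(X_{\rm reg})-\operatorname{codim}\Omega$, and (3) forces $x\in X^\circ$. The quotient $\mathfrak k_{p(x)}/\mathfrak k_x$ embeds in the Lie algebra of the compact part of $N/H$. Hence $\dim K_{p(x)}\le\dim K_x+\dim\mathfrak a=\dim M$. By Proposition 5(a), $x\in X_1$. ∎

## 6. Proof of Theorem B

A $\theta$-equivariant antiholomorphic map $\mu$ satisfies $\mu(gx)=\sigma(g)\mu(x)$ for small $g\in G$. For a Weyl conjugation it follows that $\mathfrak g_{\mu(x)}=\sigma(\mathfrak g_x)$.

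### Necessity

Let $\mu$ be a Weyl conjugation. Condition 1 is Theorem A.

*Condition 2.* Let $x\in X$ and $\mathfrak q=\mathfrak g_x$. The isotropy algebras on $X^\circ$ are algebraic by hypothesis, and $\mathfrak q$ contains a limit of them. By (S3), $\mathfrak q$ contains an algebraic spherical subalgebra.

Let $\mathfrak q_0$ be the largest algebraic subalgebra of $\mathfrak q$, and let $\bar{\mathfrak q}$ be the algebraic hull. Then $\mathfrak q_0$ is spherical and contains $[\bar{\mathfrak q},\bar{\mathfrak q}]$. By (S1), the quotient $C=\bar Q/Q_0$ of the connected groups is a torus. Let $C_c$ be its maximal compact subgroup.

Apply the dimension count (4) to $G/Q_0\to G/\bar Q$ at generic points. Both spaces have $\delta=0$, so $\mathfrak c=\operatorname{Lie}C_c$. Thus $C_c$ preserves the generic $K$-orbits in $G/Q_0$, and by continuity all of them. At the base point this says that $K\cap\bar Q$ maps onto $C_c$.

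Write $\mu(x)=kx$. Then $\sigma\circ\operatorname{Ad}k$ preserves $\mathfrak q$, and hence also $\mathfrak q_0$ and $\bar{\mathfrak q}$. It is antilinear, and by (S2) it equals $-1$ on $\operatorname{Lie}C_c$. So $\mathfrak q/\mathfrak q_0$ is spanned by its intersection with $\operatorname{Lie}C_c$. By the previous paragraph, this intersection is the image of $\mathfrak k\cap\mathfrak q=\mathfrak k_x$. But $\mathfrak k_x^{\mathbb C}$ is algebraic, so it lies in $\mathfrak q_0$. Hence $\mathfrak q=\mathfrak q_0$.

*Condition 3.* For $s\in\Sigma$, the point $\mu(s)\in Ks$ has isotropy algebra $\mathfrak g_s$. So $\mu(s)=c(s)s$ for a unique $c(s)\in A$. By (8), $c$ is constant along the leaves of the connection. By (7), $c(as)=a^{-2}c(s)$ for $a\in A$. If $a$ is a holonomy element, then $s$ and $as$ lie on one leaf, and therefore $a^2=1$.

### Sufficiency

Assume conditions 1–3, and fix a leaf $\mathcal L\subset\Sigma$. It covers $X_1/K$.

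**Step 1: construction on $X_1$.** Define
$$\mu(ks)=\theta(k)s\qquad(k\in K,\ s\in\mathcal L).$$
If $s$ and $ls$ both lie in $\mathcal L$, with $l\in K$, then $l\in M$ and $l^2s=s$ by condition 3. So $\theta(l)s=ls$ by (7), and $\mu$ is well defined. It is a $\theta$-equivariant involution which preserves orbits.

Every point near $s\in\mathcal L$ has the form $ks'$ with $k$ near $1$ and $s'\in\Sigma_s$. So near $s$ the map $\mu$ coincides with $gs\mapsto\sigma(g)s$. Hence $\mu$ is antiholomorphic on $X_1$.

**Step 2: extension to $X^\circ$.** Let $x\in X^\circ$. Take a small ball $D$ in a complex complement to $\mathfrak g_x$, and then a much smaller connected neighbourhood $W$ of $x$. For $x_1\in W\cap X_1$, the map $\xi\mapsto\exp(\xi)x_1$ is a chart on $D$ whose image contains $W$.

The point $\mu(x_1)$ lies in a fixed compact neighbourhood of $Kx$. So
$$\exp(\xi)x_1\mapsto\exp(\sigma\xi)\,\mu(x_1)$$
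defines an antiholomorphic map on all of $W$. It agrees with $\mu$ near $x_1$, and hence on the connected set $W\cap X_1$.

**Step 3: cluster values.** Let $x\in X$ be arbitrary. We claim that all cluster values of $\mu$ at $x$ lie in
$$R=\{x'\in Kx:\ \mathfrak g_{x'}=\sigma(\mathfrak g_x)\}.$$
By density, it suffices to consider sequences $k_ns_n\to x$ with $s_n\in\mathcal L$. After passing to a subsequence, $k_n\to k$, $s_n\to s$ and $\mathfrak g_{s_n}\to\mathfrak w$. Then $\mathfrak w\subset\mathfrak g_s$, and $\mathfrak w$ has real eigenlines by Proposition 5(c). By condition 2 and (5), $\mathfrak g_s$ is $\sigma$-stable. The cluster value is $\theta(k)s$. Its isotropy algebra is $\operatorname{Ad}(\theta k)\mathfrak g_s=\sigma(\mathfrak g_x)$, as claimed.

**Step 4: extension to $X$.** The algebra $\mathfrak q=\sigma(\mathfrak g_x)$ is algebraic, and it is spherical by (S3). The set $R$ is one orbit of $K\cap N_G(\mathfrak q)$. Its tangent space at $x'$ is the image of $\mathfrak k\cap\mathfrak n(\mathfrak q)$ in $\mathfrak n(\mathfrak q)/\mathfrak q\subset T_{x'}X$. By (S1), this image lies in the Lie algebra of the compact part of a diagonalizable group. So $R$ is a compact totally real submanifold.

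Take the squared distances to $R$ in local embeddings of $X$, and patch them with a partition of unity. The resulting function $\varphi\ge0$ vanishes exactly on $R$. At a point of $R$ all summands have nonnegative Levi form and one has positive Levi form. So $\varphi$ is strictly plurisubharmonic near $R$. For small $\varepsilon$, the set $\{\varphi<\varepsilon\}$ is Stein and embeds as a closed subspace of some $\mathbb C^n$ [N].

By Step 3, $x$ has a neighbourhood $W$ such that $\mu(W\cap X^\circ)$ lies in the compact set $\{\varphi\le\varepsilon/2\}$. The coordinates of $\mu$ are then bounded antiholomorphic functions on $W\cap X^\circ$. They extend to $W$ because $X$ is normal.

Thus $\mu$ extends to $X$, and by continuity it is a Weyl conjugation. The set $K\cdot X^\mu$ is closed and contains $X_1$, so it equals $X$. ∎

## 7. The corollary and examples

**Proof of Corollary C.** By Theorem A, we need only construct $\mu$ when $X$ is spherical. Case (a) is immediate from Theorem B, since $A$ is abelian. For simply connected manifolds, use that $\pi_1(X)\to\pi_1(X/K)$ is onto.

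For the other cases, we first show that $\rho_X^2=1$ whenever equivariant holomorphic maps $F:X^\circ\to\mathbb P(V)$ separate points. Fix $s\in\mathcal L$. Since $\mathfrak g_s$ has real eigenlines, we can choose the real structure of $V$ so that $F(s)$ is real. Then $F(\mathcal L)\subset G^\sigma F(s)$ is real. If $l\in M$ and $ls\in\mathcal L$, then
$$F(ls)=\overline{F(ls)}=\theta(l)F(s)=F(l^{-1}s).$$
This holds for all $F$, so $l^2s=s$.

In case (b), the isotropy algebras are algebraic. The set $X^\circ$ lies in the open $G$-orbit, which embeds equivariantly in some $\mathbb P(V)$. So Theorem B applies.

In case (c), the $K$-finite functions are dense in $\mathcal O(X)$. Hence equivariant holomorphic maps $F:X\to V\subset\mathbb P(V\oplus\mathbb C)$, with $V$ irreducible, separate points. On the normalization $\tilde X$ they jointly have finite fibres, so $\mathfrak g_x=\bigcap_F\mathfrak g_{F(x)}$ is algebraic. They separate the points of $\tilde X^\circ$, because the preimage of the singular locus is $\mathfrak g$-invariant and so misses $\tilde X^\circ$.

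Theorem B therefore gives a conjugation $\tilde\mu$ of $\tilde X$ fixing a leaf $\mathcal L$. This settles the normal case.

Choose the real structure of each $V$ so that the vector $F(s)$ is real. Then $F\circ\tilde\mu=\bar F$ near $s$, and hence everywhere. So $\tilde\mu$ descends to a homeomorphism $\mu$ of $X$ with $F\circ\mu=\bar F$. If $X$ is Stein, finitely many $F$ give a local embedding at any given point. Thus $\mu$ is antiholomorphic. ∎

**Example 1: the holonomy obstructs.** Let $X=(\mathbb C^n\setminus0)/q^{\mathbb Z}$ with $0<|q|<1$, and let $K=U(n)$. Conditions 1 and 2 hold. The orbit space is a circle, $A=S^1$, and the leaves are images of real rays. The holonomy is generated by $q/|q|$. So a Weyl conjugation exists exactly when $q$ is real.

**Example 2: condition 2 is not automatic.** Let $G=(\mathbb C^*)^2$, and let its closed subgroup $C=\{(e^z,e^{iz})\}\cong\mathbb C$ act on $\mathbb P^1$ by translations. Serre's surface $G\times_C\mathbb P^1$ is spherical, with generic isotropy algebra zero. Along the curve at infinity the isotropy algebra is $\operatorname{Lie}C$, which is not algebraic. So there is no Weyl conjugation, although the open orbit has one.

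**Example 3: algebraicity is needed in Corollary C(a).** A Calabi–Eckmann manifold $S^3\times S^3$ is simply connected and spherical for $SU(2)^2$. Its only irreducible compact curves are the fibres of its elliptic fibration over $\mathbb P^1\times\mathbb P^1$. If their $j$-invariant is not real, it has no antiholomorphic automorphism at all.

**Example 4: a case beyond algebraic models.** Remove the minimal $SU(2)$-orbit from $SL_2(\mathbb C)/T$ and take the double cover $X\cong S^3\times\mathbb R$. Its orbits are Rossi's non-embeddable CR spheres. Corollary C(a) applies. Yet no invariant open subset of $X$ embeds equivariantly in a holomorphic $G$-space. There the stabilizers would contain a maximal torus, and hence $-1$, which acts freely on $X$.
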